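\documentclass{amsart}

\usepackage{amssymb}
\usepackage{microtype}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{enumerate}

\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mo}{\mathfrak{o}}
\newcommand{\mn}{\mathfrak{n}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\mb}{\mathfrak{b}}
\newcommand{\mr}{\mathfrak{r}}
\newcommand{\mpr}{\mathfrak{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\ov}[1]{\overline{#1}}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
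\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem*{question}{Question}

\begin{document}

\title{Optimal exponents for counting bounded elements of a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fraczyk, Harcos and Maga bounded, by a power of the discriminant, the number of elements of an ideal that lie in a box, provided that these elements span a proper subspace of the number field. We determine the optimal exponent for every degree and every dimension of the span. Our bound holds for all orders, with a constant independent of the degree. We also find the optimal exponents for the successive minima of ideal lattices and for their partial products. The proofs use the linear form of Kneser's theorem, the geometry of numbers, and an elementary sieve.
\end{abstract}

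\maketitle

\section{Introduction}

Since the work of Minkowski, the ideals of a number field have been studied as lattices, and their small elements have been counted by comparing volumes. For a symmetric convex body that contains a full set of independent lattice vectors, this comparison gives the correct order of magnitude. If the lattice points of the body lie in a proper subspace, however, then their number can be much larger than the volume predicts. For general lattices the excess is unlimited, while for ideal lattices and boxes it is controlled by the discriminant. In this paper we determine how large it can be.

Let $k$ be a number field of degree $d>1$, let $\Sigma$ be the set of its embeddings into $\CC$, and let $G$ be the Galois group of its normal closure, acting on $\Sigma$. Let $\mo$ be an order of $k$ of discriminant $\Delta$, and let $\mn\subset\mo$ be a nonzero ideal. The main case is the maximal order $\mo=\mo_k$. We regard $k\otimes_\QQ\RR$ as the Euclidean space of vectors $(z_\sigma)\in\CC^\Sigma$ with $z_{\ov\sigma}=\ov{z_\sigma}$, in which $\mn$ is a lattice of covolume $|\Delta|^{1/2}[\mo:\mn]$. A \emph{box} is a set
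\[\cB:=\left\{(z_\sigma)\in k\otimes_\QQ\RR:\text{$|z_\sigma|\leq B_\sigma$ for all $\sigma\in\Sigma$}\right\}\]
with radii $B_\sigma=B_{\ov\sigma}>0$, and the \emph{unit cube} is the box whose radii are all $1$. The \emph{rank} of $\mn\cap\cB$ is the dimension of its linear span. We measure the size of $\cB$ relative to $\mn$ by
\[R:=\frac{1}{[\mo:\mn]}\prod_{\sigma\in\Sigma}B_\sigma\asymp_d\frac{\vol(\cB)}{[\mo:\mn]}.\]
Subscripts on $\ll$, $\gg$, $\asymp$ indicate what the implied constants may depend on. Our starting point is the following result.

\begin{theorem}[{Fraczyk--Harcos--Maga~\cite[Th.~3]{FHM}}]\label{thmFHM} Let $\mo=\mo_k$, and assume that $\mn\cap\cB$ has rank $m<d$. Then
\begin{equation}\label{eqFHM}
|\mn\cap\cB|\ll_d|\Delta|^{\min\left(\frac{1}{2},\frac{m}{2d-2m}\right)}.
\end{equation}
When $G$ is $2$-homogeneous (transitive on unordered pairs), the exponent can be replaced by $\frac{m}{2d-2}$.
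\end{theorem}

The sharpness of these exponents was left open in \cite{FHM}. We show that the correct exponent is governed by the degrees of the subfields of $k$. Let $\cD$ be a set of proper divisors of $d$ containing $1$. We say that $k$ is of \emph{type} $\cD$ if the degree of every proper subfield of $k$ belongs to $\cD$. Thus the set of all proper divisors imposes no restriction, while the fields of type $\{1\}$ are the \emph{primitive} fields. We put
\[\theta(m):=\max_{f\in\cD}\frac{f\lfloor m/f\rfloor}{2d-2f},\qquad m\in\{0,\dotsc,d-1\}.\]
This function is non-decreasing, with $\theta(0)=0$ and $\theta(d-1)=1/2$. Our main result consists of the next two theorems.

\begin{theorem}\label{thmupper} Let $\mo$ be an order in a number field of type $\cD$, let $\mn\subset\mo$ be a nonzero ideal, and let $\cB$ be a box. If $\mn\cap\cB$ has rank at most $m$, where $m<d$, then
\[|\mn\cap\cB|\leq 3^m|\Delta|^{\theta(m)}.\]
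\end{theorem}

\begin{theorem}\label{thmlower} Let $1\leq f\leq m<d$ with $f\mid d$. There exist totally real fields $k$ of degree $d$, type $\{1,f\}$, Galois group $G=S_{d/f}\wr S_f$, and arbitrarily large discriminant $\Delta$, with the following property. For some nonzero ideal $\mn\subset\mo_k$ and some box $\cB$, the rank of $\mn\cap\cB$ equals $m$, and
\[|\mn\cap\cB|\gg_d|\Delta|^{\frac{f\lfloor m/f\rfloor}{2d-2f}}.\]
\end{theorem}

\begin{corollary}\label{coropt} For all $1\leq m<d$, the least exponent that is admissible in \eqref{eqFHM} equals
\[\max_{\substack{f\mid d\\ f\leq m}}\frac{f\lfloor m/f\rfloor}{2d-2f}.\]
It is smaller than the exponent in \eqref{eqFHM} unless $m\mid d$ or $m\geq d-d/p$, where $p$ is the least prime factor of $d$. For the class of primitive fields, and also for the class of fields with $2$-homogeneous $G$, the least admissible exponent is $\frac{m}{2d-2}$.
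\end{corollary}

In particular, $2$-homogeneity can be weakened to primitivity in Theorem~\ref{thmFHM}, and no hypothesis is needed in prime degree. Here are some numerical values.
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccc}
(d,m)&(5,2)&(5,3)&(7,4)&(8,3)&(9,4)&(9,5)&(12,5)\\\hline
\text{exponent in \eqref{eqFHM}}&1/3&1/2&1/2&3/10&2/5&1/2&5/14\\
\text{optimal exponent}&1/4&3/8&1/3&3/14&1/4&5/16&1/4
\end{array}\]

The function $\theta$ also controls the successive minima $\lambda_1\leq\dotsb\leq\lambda_d$ of $\mn$ with respect to $\cB$. For the unit cube, these agree with the Euclidean minima up to a factor $\sqrt{d}$, and $R=[\mo:\mn]^{-1}$. If $k$ has $r_2$ complex places, then $\vol(\cB)=2^d(\pi/2)^{r_2}\prod_\sigma B_\sigma$, so Minkowski's second theorem \cite[Ch.~2, \S 9]{GL} gives
\begin{equation}\label{eqMink}
|\Delta|^{1/2}\ll_d R\lambda_1\cdots\lambda_d\leq|\Delta|^{1/2}.
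\end{equation}
The following statement is the optimal form of \cite[Cor.~2 \& Cor.~4]{FHM}.

\begin{theorem}\label{thmsingle} Let $k$ be of type $\cD$. Then for all $m\in\{1,\dotsc,d\}$ we have
\begin{equation}\label{eqsingle}
|\Delta|^{\frac{1}{2}-\theta(d-m)}\ll_d R\lambda_m^d\leq|\Delta|^{\frac{1}{2}+\theta(m-1)}.
\end{equation}
In particular, $\mn\cap\cB$ has rank at least $m$ as soon as $R\geq|\Delta|^{\frac{1}{2}+\theta(m-1)}$.
\end{theorem}

For the partial products of the minima a different exponent appears, which depends only on the largest element of $\cD$. For an integer $n\geq 2$, let $\kappa_n:[0,1]\to\RR$ be the function that has the values
\[\kappa_n\left(\frac{r}{n}\right):=\frac{r(r-1)}{2n(n-1)},\qquad r\in\{0,\dotsc,n\},\]
and is linear between consecutive points $r/n$.

\begin{theorem}\label{thmprod} Let $k$ be of type $\cD$, and put $n:=d/\max\cD$. Then for all $m\in\{1,\dotsc,d-1\}$ we have
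\begin{align}
\label{eqprod}\lambda_1\cdots\lambda_m&\gg_d|\Delta|^{\kappa_n(m/d)}R^{-\frac{m}{d}};\\
\label{eqprod2}\lambda_{m+1}\cdots\lambda_d&\leq|\Delta|^{\frac{1}{2}-\kappa_n(m/d)}R^{\frac{m}{d}-1}.
\end{align}
\end{theorem}

The exponents in \cite[Th.~4]{FHM} correspond to $\kappa_2$ in general, and to $\kappa_d$ for $2$-homogeneous $G$. Theorem~\ref{thmprod} gives $\kappa_p$ in general, where $p$ is the least prime factor of $d$, and $\kappa_d$ for all primitive fields. The general exponent is improved exactly when $d/p<m<d-d/p$. As a consequence, we can estimate $|\mn\cap\cB|$ without any assumption on the rank.

\begin{corollary}\label{corcount} Let $k$ be of type $\cD$, and put $n:=d/\max\cD$. Then
\[|\mn\cap\cB|\ll_d\max_{r\in\{0,\dotsc,n\}}R^{\frac{r}{n}}|\Delta|^{-\frac{r(r-1)}{2n(n-1)}}.\]
\end{corollary}

For example, in odd degree we always have $|\mn\cap\cB|\ll_d 1+R^{1/3}+R^{2/3}|\Delta|^{-1/6}+R|\Delta|^{-1/2}$ (cf.\ \eqref{eqmono} below). All these estimates are best possible, in two senses.

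\begin{theorem}\label{thmsharp} Each bound in Theorems~\ref{thmupper}, \ref{thmsingle}, \ref{thmprod} (for any given $m$) and in Corollary~\ref{corcount} (for every value of $R$) is attained up to a constant factor, with $|\Delta|$ arbitrarily large, in both of the following families:
\begin{enumerate}[\indent\upshape (a)]
\item the maximal orders of the fields of any given degree $d$ and type $\cD$;
\item the orders of any given field $k$, where $\cD$ is the set of degrees of the proper subfields of $k$.
\end{enumerate}
The constant depends on $d$ in the first case, and on $k$ in the second.
\end{theorem}

The proof of Theorem~\ref{thmFHM} in \cite{FHM} rests on the divisibility of certain determinants by ramified primes. We use instead that multiplication by a short element of $\mo$ cannot carry a short element of $\mn$ across a large gap in the successive minima. A gap therefore produces subspaces of $k$ whose product has small dimension, and such products are constrained by the linear Kneser theorem of Hou, Leung and Xiang~\cite{HLX}. This link between successive minima and product spaces is due to Bhargava and Lenstra, and it was developed by Vemulapalli~\cite{V}; we explain in Section~\ref{sectconn} what we take from their work. It leads us to the following inequalities, from which all the upper and lower estimates above are deduced.

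\begin{theorem}\label{thmkey} Let $k$ be of type $\cD$, and put $n:=d/\max\cD$. Then for all $m\in\{1,\dotsc,d-1\}$ we have
\begin{gather}
\label{eqkey1}\prod_{i\leq m}\frac{\lambda_{m+1}}{\lambda_i}\leq|\Delta|^{\theta(m)},\qquad
\prod_{j>m}\frac{\lambda_j}{\lambda_m}\leq|\Delta|^{\theta(d-m)};\\
\label{eqkey2}\prod_{i\leq m<j}\frac{\lambda_j}{\lambda_i}\leq|\Delta|^{\frac{m}{2}-d\kappa_n(m/d)}.
\end{gather}
\end{theorem}

In view of Theorem~\ref{thmsharp}, one might expect $\theta(m)$ to remain optimal for the maximal orders of fields with any prescribed Galois group. This is false: for the primitive fields in the next theorem, the exponent $\theta(2)=\frac{1}{d-1}$ can be lowered.

\begin{theorem}\label{thmcyclic} Let $k$ be a cyclic field of prime degree $d\geq 5$, and let $\mo=\mo_k$. If $\mn\cap\cB$ has rank $2$, then
\[|\mn\cap\cB|\ll_d|\Delta|^{\frac{1}{d-1}-\frac{1}{4(d-1)(d-2)}}.\]
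\end{theorem}

We do not claim that this last exponent is optimal, and we leave the following finer problem open.

\begin{question}
For which transitive groups $G$ and ranks $m$ is the bound of Theorem~\ref{thmupper} attained, up to a constant factor, by the maximal orders of infinitely many fields with Galois group $G$?
\end{question}

\section{Algebraic investigations}\label{sectalg}

This section is devoted to Theorem~\ref{thmkey}. By a subspace we mean a $\QQ$-subspace of $k$. For subspaces $U$ and $V$, we write $UV$ for the span of the products $uv$ with $u\in U$ and $v\in V$, and $U^\perp$ for the orthogonal complement of $U$ under the trace form. The stabilizer $\Stab(U):=\{x\in k:xU\subset U\}$ is a subfield of $k$. It equals $\Stab(U^\perp)$, and it is a proper subfield when $0\neq U\neq k$.

\begin{theorem}[Hou--Leung--Xiang~\cite{HLX}]\label{thmHLX} Let $U,V\subset k$ be nonzero subspaces, and let $f$ be the degree of $F:=\Stab(UV)$. Then $\dim UV\geq\dim U+\dim V-f$.
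\end{theorem}

Applying this to $FU$ and $FV$, whose product is again $UV$, we get (cf.\ \cite{EKL})
\begin{equation}\label{eqKneser}
\dim UV\geq f\left(\left\lceil\frac{\dim U}{f}\right\rceil+\left\lceil\frac{\dim V}{f}\right\rceil-1\right).
\end{equation}

We write $\|x\|:=\max_\sigma|\sigma(x)|/B_\sigma$ and $\|x\|_\infty:=\max_\sigma|\sigma(x)|$, so that $\|xy\|\leq\|x\|\,\|y\|_\infty$. We fix linearly independent $x_1,\dotsc,x_d\in\mn$ with $\|x_i\|=\lambda_i$. Similarly, we fix linearly independent $y_1,\dotsc,y_d\in\mo$ whose norms $\nu_l:=\|y_l\|_\infty$ are the successive minima of $\mo$ with respect to the unit cube. We put
\[a_i:=\log\lambda_i,\qquad e_l:=\log\nu_l,\qquad E:=e_1+\dotsb+e_d.\]
A nonzero algebraic integer has a conjugate of absolute value at least $1$. By this remark and \eqref{eqMink},
\begin{equation}\label{eqE}
0=e_1\leq\dotsb\leq e_d\qquad\text{and}\qquad E\leq\tfrac{1}{2}\log|\Delta|.
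\end{equation}
We shall work with three flags, each indexed by dimension:
\[U_i:=\QQ x_1+\dotsb+\QQ x_i,\qquad V_j:=U_{d-j}^\perp,\qquad W_l:=\QQ y_1+\dotsb+\QQ y_l.\]

\begin{proposition}\label{propgap} Let $i,j,l\in\{1,\dotsc,d\}$. If $\Tr(U_iV_jW_l)\neq 0$, and in particular if $\dim U_iV_j+l>d$, then
\[a_{d+1-j}-a_i\leq e_l.\]
\end{proposition}

\begin{proof} The hypothesis says that $U_iW_l\not\subset U_{d-j}$. Hence some product $x_{i'}y_{l'}\in\mn$ with $i'\leq i$ and $l'\leq l$ lies outside $U_{d-j}$. The elements of $\mn$ of norm less than $\lambda_{d+1-j}$ lie in the span of those $x_h$ for which $\lambda_h<\lambda_{d+1-j}$, hence in $U_{d-j}$. Therefore $\lambda_{d+1-j}\leq\|x_{i'}y_{l'}\|\leq\lambda_i\nu_l$.
\end{proof}

\begin{proof}[Proof of \eqref{eqkey1}] Let $i,j\geq 1$ with $i+j\leq d$, and put $D:=\dim U_iV_j$. The trace vanishes on $U_iV_j$, so $\Stab(U_iV_j)$ is a proper subfield. If $f\in\cD$ is its degree, then $D\leq d-f$. Let us write
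\[N:=d/f,\qquad t:=\lceil i/f\rceil,\qquad r:=\lfloor(d-j)/f\rfloor=N-\lceil j/f\rceil.\]
By \eqref{eqKneser}, we have $f(t+N-1-r)\leq D\leq f(N-1)$. Thus $t\leq r\leq N-1$, and
\[\frac{i}{D}\leq\frac{t}{t+N-1-r}\leq\frac{r}{N-1}\leq 2\theta(d-j).\]
The same argument applies with the roles of $i$ and $j$ exchanged, whence
\begin{equation}\label{eqD}
D\geq\frac{i}{2\theta(d-j)}\qquad\text{and}\qquad D\geq\frac{j}{2\theta(d-i)}.
\end{equation}

Define $c(u):=e_{d+1-\lceil u\rceil}$ for $0<u\leq d$, and $c(u):=0$ for $u>d$. This function is nonnegative and non-increasing, and its integral is $E$. Proposition~\ref{propgap} shows that $a_{d+1-j}-a_i\leq c(D)$. Taking $j=d-m$ and using the first bound in \eqref{eqD}, we obtain
\[\sum_{i=1}^m(a_{m+1}-a_i)\leq\sum_{i=1}^m c\left(\frac{i}{2\theta(m)}\right)\leq\int_0^\infty c\left(\frac{u}{2\theta(m)}\right)du=2\theta(m)E.\]
Taking $i=m$ and using the second bound in \eqref{eqD}, we obtain likewise
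\[\sum_{j=1}^{d-m}(a_{d+1-j}-a_m)\leq\sum_{j=1}^{d-m}c\left(\frac{j}{2\theta(d-m)}\right)\leq 2\theta(d-m)E.\]
By \eqref{eqE}, these two inequalities imply \eqref{eqkey1}.
\end{proof}

The inequality \eqref{eqkey2} is more delicate, because the subfields that arise from different pairs $(i,j)$ have to be compared with each other. We call a triple $(i,j,l)$ of positive integers \emph{exceptional} if
\[i+j+l=d+2\qquad\text{and}\qquad\Tr(U_iV_jW_l)=0,\]
and we call $\Stab(U_iV_jW_l)$ the \emph{field} of the triple. It is a proper subfield of $k$. The symmetric treatment of the three factors is modelled on the trios of additive combinatorics \cite{BDM}. We recall that every proper subfield of $k$ has index at least $n$.

\begin{proposition}\label{propexc} Exceptional triples have the following properties.
\begin{enumerate}[\indent\upshape (a)]
\item The field of an exceptional triple $(i,j,l)$ is the stabilizer of each of $U_iV_j$, $U_iW_l$, $V_jW_l$. Its degree divides neither $i-1$ nor $j-1$.
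\item Either the fields of all exceptional triples lie in a single proper subfield of $k$, or each of them has index at least $n^2$ in $k$.
\end{enumerate}
\end{proposition}

\begin{proof} Let $F$ be the field of $(i,j,l)$, and let $f_0$ be the degree of $F_0:=\Stab(U_iV_j)\subset F$. We have $FW_l\subset(U_iV_j)^\perp$, and both sides are vector spaces over $F_0$. By Theorem~\ref{thmHLX},
\[\dim(U_iV_j)^\perp\leq d-i-j+f_0=l-2+f_0<\dim FW_l+f_0.\]
Hence $FW_l=(U_iV_j)^\perp$. So $F$ stabilizes $U_iV_j$, that is, $F=F_0$. The other two products are treated in the same way. If $f_0$ divided $i-1$ or $j-1$, then \eqref{eqKneser} would give $\dim U_iV_j\geq i+j-1>d-l$, contradicting $U_iV_j\subset W_l^\perp$. This proves (a).

Now consider two exceptional triples, with fields $F$ and $F'$. After exchanging them if necessary, two of the three entries of the first triple are at most the corresponding entries of the second. Let $Z\subset Z'$ be the products of the subspaces belonging to these two entries. Then $0\neq Z\subset Z'\neq k$, and (a) gives $F'FZ=F'Z\subset Z'$. It follows that the compositum $FF'$ is a proper subfield of $k$.

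Suppose that the field $F$ of some exceptional triple lies in only one maximal proper subfield $M$ of $k$. Then $F'\subset FF'\subset M$ for the field $F'$ of any exceptional triple, and the first alternative in (b) holds. Otherwise, the field $F$ of each exceptional triple lies in two distinct maximal proper subfields $M_1$ and $M_2$. As $M_1M_2=k$, we get $[M_2:F]\geq[k:M_1]\geq n$, and so $[k:F]=[k:M_2][M_2:F]\geq n^2$.
\end{proof}

We also need an averaging inequality. For $0<r<N$, it is \cite[Lem.~2.1]{GS} applied to the sequences $(-b_r,\dotsc,-b_1)$ and $(b_{r+1},\dotsc,b_N)$; for $r\in\{0,N\}$, both sides vanish.

\begin{proposition}[Grynkiewicz--Serra~\cite{GS}]\label{propGS} Let $N\geq 2$ and $0\leq r\leq N$ be integers. Let $b_1,\dotsc,b_N$ and $c_1,\dotsc,c_{N-1}$ be real numbers such that $b_v-b_u\leq c_{v-u}$ whenever $u\leq r<v$. Then
\[r\sum_{v>r}b_v-(N-r)\sum_{u\leq r}b_u\leq\frac{r(N-r)}{N-1}\sum_{h=1}^{N-1}c_h.\]
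\end{proposition}

It is convenient to put $\psi_N(x):=x-2\kappa_N(x)$. This function is concave, and it interpolates linearly between the values $\psi_N(r/N)=\frac{r(N-r)}{N(N-1)}$. If $Nx=r+s$ with $r\in\{0,\dotsc,N-1\}$ and $0\leq s\leq 1$, then
\begin{equation}\label{eqpsi}
\psi_N(x)=\frac{(1-s)r(N-r)+s(r+1)(N-r-1)}{N(N-1)}=\frac{N^2x(1-x)-s(1-s)}{N(N-1)}.
\end{equation}
At the points $x=j/(N+1)$ with $1\leq j\leq N$ we have $s=1-x$, hence $\psi_N(x)=\frac{N+1}{N}x(1-x)=\psi_{N+1}(x)$. The two functions also agree at $0$ and $1$, so the concavity of $\psi_N$ yields
\begin{equation}\label{eqmono}
\psi_{N+1}\leq\psi_N,\qquad\text{that is,}\qquad\kappa_{N+1}\geq\kappa_N.
\end{equation}

\begin{proof}[Proof of \eqref{eqkey2}] Let $x:=m/d$ and $T:=\sum_{i\leq m<j}(a_j-a_i)$. By \eqref{eqE}, it suffices to show that
\begin{equation}\label{eqT}
T\leq d\psi_n(x)E.
\end{equation}
We treat the two alternatives of Proposition~\ref{propexc}(b) in turn.

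\emph{Case 1: the fields of all exceptional triples lie in a proper subfield $M$.} This includes the case when there are no exceptional triples. Let $f:=[M:\QQ]$ and $N:=d/f\geq n$. Let $1\leq i\leq j\leq d$. If $f\mid i-1$ or $f\mid j$, then the triple $(i,d+1-j,j-i+1)$ is not exceptional by Proposition~\ref{propexc}(a). Hence Proposition~\ref{propgap} gives
\begin{equation}\label{eqnocarry}
a_j-a_i\leq e_{j-i+1}\qquad\text{if $f\mid i-1$ or $f\mid j$.}
\end{equation}
We split $\{1,\dotsc,d\}$ into the blocks $I_u:=\{f(u-1)+1,\dotsc,fu\}$, where $1\leq u\leq N$, and we put
\[b_u:=\frac{1}{f}\sum_{i\in I_u}a_i,\qquad b_u^-:=a_{f(u-1)+1},\qquad b_u^+:=a_{fu},\qquad c_{u-1}:=\frac{1}{f}\sum_{l\in I_u}e_l.\]
Then $b_u^-\leq b_u\leq b_u^+$, and $C:=c_1+\dotsb+c_{N-1}$ satisfies $c_0+C=E/f$. For $u\leq v$, we average \eqref{eqnocarry} over $j\in I_v$ with $i=\min I_u$, and also over $i\in I_u$ with $j=\max I_v$. In both cases $j-i+1$ runs through $I_{v-u+1}$, so that
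\begin{equation}\label{eqblocks}
b_v-b_u^-\leq c_{v-u}\qquad\text{and}\qquad b_v^+-b_u\leq c_{v-u}.
\end{equation}
In particular, $b_v-b_u\leq c_{v-u}$.

Let us write $m=f(r+s)$ with $r\in\{0,\dotsc,N-1\}$ and $0\leq s<1$, and put $r':=N-1-r$. Subtracting a constant from all the $a_i$'s affects neither $T$ nor \eqref{eqblocks}, so we may assume that $b_{r+1}=0$. With the notation
\[P:=\sum_{u\leq r}b_u,\qquad Q:=\sum_{v\geq r+2}b_v,\qquad w:=-\frac{1}{f}\sum_{fr<i\leq m}a_i=\frac{1}{f}\sum_{m<i\leq f(r+1)}a_i,\]
we have
\begin{equation}\label{eqTf}
T/f^2=(r+s)(Q+w)-(r'+1-s)(P-w)=(r+s)Q-(r'+1-s)P+Nw.
\end{equation}
Moreover, the definition of $w$ and the case $u=v=r+1$ of \eqref{eqblocks} show that
\begin{equation}\label{eqw}
w\leq-sb_{r+1}^-\leq sc_0\qquad\text{and}\qquad w\leq(1-s)b_{r+1}^+\leq(1-s)c_0.
\end{equation}

We apply Proposition~\ref{propGS} twice. First, we replace $b_{r+1}$ by $b_{r+1}^-$ and cut the sequence after $r+1$ terms. Second, we replace $b_{r+1}$ by $b_{r+1}^+$ and cut the sequence after $r$ terms. The hypotheses hold by \eqref{eqblocks}, and we get
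\begin{align*}
(r+1)Q-r'(P+b_{r+1}^-)&\leq\frac{(r+1)r'}{N-1}C;\\
r(Q+b_{r+1}^+)-(r'+1)P&\leq\frac{r(r'+1)}{N-1}C.
\end{align*}
We add these inequalities with weights $s$ and $1-s$. By \eqref{eqpsi} and \eqref{eqw}, the result implies that
\[(r+s)Q-(r'+1-s)P+(N-1)w\leq N\psi_N(x)C.\]
Another application of \eqref{eqpsi} and \eqref{eqw} gives
\[w\leq\frac{r's+r(1-s)}{N-1}c_0\leq N\psi_N(x)c_0.\]
By \eqref{eqTf}, the sum of the last two inequalities reads $T/f^2\leq N\psi_N(x)E/f$. That is, $T\leq d\psi_N(x)E$, and \eqref{eqT} follows from \eqref{eqmono}.

\emph{Case 2: there are exceptional triples, and their fields have index at least $n^2$.} Since $\dim U_iV_1=i$ and $\dim U_1V_j=j$, Proposition~\ref{propgap} gives $a_d-a_i\leq e_{d+1-i}$ and $a_i-a_1\leq e_i$ for all $i$. Let $\bar a$ be the mean of the $a_i$'s. Averaging over $i$, we see that
\begin{equation}\label{eqspread}
\bar a-E/d\leq a_1\leq a_d\leq\bar a+E/d.
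\end{equation}
Therefore
\[T=d\sum_{i\leq m}(\bar a-a_i)=d\sum_{j>m}(a_j-\bar a)\leq d\min(x,1-x)E.\]
This is \eqref{eqT} when $x\leq 1/n$ or $x\geq 1-1/n$. So we may assume that $1/n<x<1-1/n$, and then $n\geq 3$.

Let $g\leq d/n^2$ be the largest degree of the field of an exceptional triple. We claim that
\[a_{i+h}-a_i\leq e_{h+g},\qquad 1\leq h\leq d-g,\qquad 1\leq i\leq d-h.\]
To see this, put $j:=d+1-i-h$. If $(i,j,h+1)$ is not exceptional, then Proposition~\ref{propgap} even gives the bound $e_{h+1}$. If it is exceptional, then $\dim U_iV_j\geq i+j-g>d-h-g$ by Theorem~\ref{thmHLX} and Proposition~\ref{propexc}(a), so Proposition~\ref{propgap} applies with $l=h+g$. For the remaining $g-1$ values of $h$, we use the bound $a_{i+h}-a_i\leq 2E/d$ from \eqref{eqspread}. Now Proposition~\ref{propGS}, with $N=d$ and $r=m$, yields
\[\frac{T}{dx(1-x)}\leq\frac{d}{d-1}\left(E+(g-1)\frac{2E}{d}\right)=\left(1+\frac{2g-1}{d-1}\right)E\leq\left(1+\frac{2g}{d}\right)E\leq\left(1+\frac{2}{n^2}\right)E.\]
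On the other hand, $n^2x(1-x)\geq n-1$, so \eqref{eqpsi} together with $s(1-s)\leq 1/4$ shows that
\[\frac{\psi_n(x)}{x(1-x)}\geq\frac{n}{n-1}\left(1-\frac{1}{4(n-1)}\right)=1+\frac{3n-4}{4(n-1)^2}\geq 1+\frac{2}{n^2}.\]
The last step amounts to $5/16\geq 2/9$ for $n=3$, and it follows from $3n-4\geq 8$ for $n\geq 4$. This establishes \eqref{eqT}, and with it Theorem~\ref{thmkey}.
\end{proof}

\section{Geometric investigations}\label{sectgeom}

Here we deduce Theorems~\ref{thmupper}, \ref{thmsingle}, \ref{thmprod} and Corollary~\ref{corcount} from Theorem~\ref{thmkey}. We pass from successive minima to lattice points by means of the following result.

\begin{theorem}[{Tointon~\cite[Th.~1.2]{T}}]\label{thmT} Let $\lambda_1\leq\dotsb\leq\lambda_d$ be the successive minima of a lattice $\Lambda\subset\RR^d$ with respect to an origin-symmetric convex body $\mathcal{C}$. Assume that $\lambda_1\leq 1$, and let $m$ be the largest index with $\lambda_m\leq 1$. Then
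\[|\Lambda\cap\mathcal{C}|\leq\frac{(2+\lambda_m)^m}{\lambda_1\cdots\lambda_m}\leq\frac{3^m}{\lambda_1\cdots\lambda_m}.\]
\end{theorem}

In the opposite direction, the dilate $t\cB$ contains all integral combinations $\sum_i z_ix_i$ with $|z_i|\leq t/(d\lambda_i)$, so
\begin{equation}\label{eqmany}
|\mn\cap t\cB|\gg_d\prod_{i=1}^d\max\left(1,\frac{t}{\lambda_i}\right),\qquad t>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmupper}] The bound is non-decreasing in $m$, and it is clear for rank zero. So we may assume that the rank equals $m\geq 1$, which means that $\lambda_m\leq 1<\lambda_{m+1}$. By Theorem~\ref{thmT} and \eqref{eqkey1},
\[|\mn\cap\cB|\leq\frac{3^m}{\lambda_1\cdots\lambda_m}\leq 3^m\prod_{i\leq m}\frac{\lambda_{m+1}}{\lambda_i}\leq 3^m|\Delta|^{\theta(m)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsingle}] By \eqref{eqkey1} and $\theta(0)=0$, we have
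\[|\Delta|^{-\theta(d-m)}\leq\prod_{j>m}\frac{\lambda_m}{\lambda_j}\leq\frac{\lambda_m^d}{\lambda_1\cdots\lambda_d}\leq\prod_{i<m}\frac{\lambda_m}{\lambda_i}\leq|\Delta|^{\theta(m-1)}.\]
Multiplying this by \eqref{eqMink}, we obtain \eqref{eqsingle}. The rank is at least $m$ when $\lambda_m\leq 1$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmprod}] If $\Pi$ denotes the left hand side of \eqref{eqkey2}, then
\[(\lambda_1\cdots\lambda_m)^d=(\lambda_1\cdots\lambda_d)^m\,\Pi^{-1}\qquad\text{and}\qquad(\lambda_{m+1}\cdots\lambda_d)^d=(\lambda_1\cdots\lambda_d)^{d-m}\,\Pi.\]
Inserting \eqref{eqMink} and \eqref{eqkey2}, and taking $d$-th roots, we obtain \eqref{eqprod} and \eqref{eqprod2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corcount}] Let $m$ be the rank of $\mn\cap\cB$; we may assume that $m\geq 1$. By \eqref{eqMink}, the bound \eqref{eqprod} remains true for $m=d$. Hence Theorem~\ref{thmT} gives $|\mn\cap\cB|\ll_d R^x|\Delta|^{-\kappa_n(x)}$ with $x=m/d$. The logarithm of the right hand side is a piecewise linear function of $x\in[0,1]$, so it attains its maximum at one of the points $r/n$.
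\end{proof}

\section{Arithmetic investigations}\label{sectarith}

We now construct the examples that prove Theorems~\ref{thmlower} and \ref{thmsharp} and Corollary~\ref{coropt}, and then we turn to Theorem~\ref{thmcyclic}. Multiplying $\mn$ and $\cB$ by the same positive integer changes neither $R$, nor the minima, nor $|\mn\cap\cB|$. We are therefore free to use fractional ideals, with $[\mo:\mn]$ understood as a ratio of covolumes.

Let $d=fn$ with $n\geq 2$ (in the constructions, $f$ need not be the largest element of $\cD$). We look for two families of orders, depending on a parameter $X\to\infty$. In their description, $R$ and the $\lambda_i$'s refer to the unit cube.
\begin{enumerate}[\indent (A)]
\item We have $|\Delta|\asymp X^{2d-2f}$, and for each $r\in\{1,\dotsc,n\}$ there is a fractional ideal $\mn_r$ with
\[R\asymp X^{f(r-1)},\qquad\lambda_i\asymp 1\quad(i\leq fr),\qquad\lambda_i\asymp X\quad(i>fr).\]
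\item We have $|\Delta|\asymp X^{d-f}$, and the ideal $\mn=\mo$ has $R=1$ and $\lambda_i\asymp X^{\lfloor(i-1)/f\rfloor/n}$ for all $i$.
\end{enumerate}
In both cases, the prescribed size of $R\lambda_1\cdots\lambda_d$ equals that of $|\Delta|^{1/2}$. By \eqref{eqMink}, it is thus enough to verify the size of $R$, the lower bound for $|\Delta|$, and the upper bounds for the $\lambda_i$'s.

\begin{proposition}\label{proporders} If $k$ has a subfield $F$ of degree $f$, then there are families of orders in $k$ satisfying \textup{(A)} and \textup{(B)}, respectively, with implied constants depending on $k$.
\end{proposition}

\begin{proof} Let $k=F(\alpha)$ with $\alpha\in\mo_k$, so that $A:=\mo_F[\alpha]$ is free over $\mo_F$ with basis $1,\alpha,\dotsc,\alpha^{n-1}$. For a positive integer $X$, we put
\[\mo:=\mo_F+XA\qquad\text{and}\qquad\mn_r:=\mo_F+\mo_F\alpha+\dotsb+\mo_F\alpha^{r-1}+XA.\]
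Then $\mo$ is an order, $\mn_r$ is an $\mo$-module, $[A:\mo]=X^{d-f}$, and $[\mn_r:\mo]=X^{f(r-1)}$. As $\mn_r$ contains a fixed lattice of rank $fr$ as well as $XA$, we get (A). For (B), we take $X=Y^n$ with a positive integer $Y$, and $\mo:=\bigoplus_{0\leq j<n}\mo_F(Y\alpha)^j$. This order has index $Y^{fn(n-1)/2}=X^{(d-f)/2}$ in $A$, and the required upper bounds for its minima can be read off from its definition.
\end{proof}

For maximal orders the field has to vary, and the main task is to make its discriminant large.

\begin{proposition}\label{propfields} There are families of maximal orders satisfying \textup{(A)} and \textup{(B)}, respectively, with implied constants depending on $d$. The underlying fields have type $\{1,f\}$ and Galois group $S_n\wr S_f$, and in case \textup{(A)} they are totally real.
\end{proposition}

\begin{proof} We fix a totally real field $F$ of degree $f$ with Galois group $S_f$, and an integral basis $\omega_1,\dotsc,\omega_f$ of $F$. (For $f>1$, such a field is supplied by the present proposition with $(1,f)$ in place of $(f,n)$.)

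We also fix a monic polynomial $\phi\in\ZZ[x]$ of degree $n$ that has $n$ distinct real zeros, and whose critical values $\gamma_1,\dotsc,\gamma_{n-1}$ are distinct nonzero integers. To see that it exists, note that among the monic real polynomials of degree $n$, those with $n$ distinct real zeros form a nonempty open set, while those with $n-1$ distinct critical values form a Zariski open set containing $x^n-x$. A polynomial in both sets is determined by its constant term and its critical points, which are real. We perturb these $n$ numbers to rational ones, and then we replace $\phi(x)$ by $h^n\phi(x/h)$ for a sufficiently divisible positive integer $h$. All these choices depend only on $f$ and $n$.

Our fields will be
\[k:=F(\alpha),\qquad\phi(\alpha)=q^\epsilon,\]
for suitable $q\in\mo_F$, where $\epsilon=-1$ in case (A) and $\epsilon=1$ in case (B). We fix an integer $z\geq 4d$ that exceeds all $|\gamma_i|$ and $|\gamma_i-\gamma_j|$, and we put $P:=(z!)^2$. For large $X$, we choose $q$ from the set
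\[\cQ:=\left\{q\in P+P^2\mo_F:\text{$X\leq\tau(q)\leq 2X$ for all $\tau:F\hookrightarrow\RR$}\right\},\qquad|\cQ|\asymp_d X^f.\]

First, we sieve the $2n-1$ linear expressions $L(q)\in\{q,\ q-\gamma_i,\ \gamma_iq-1\}$. For a prime ideal $\mpr\mid P$ of $\mo_F$, the congruence on $q$ gives $\ord_\mpr L(q)\leq\ord_\mpr P$. Hence the part of the ideal $(L(q))$ coprime to $P$ has norm $\asymp_d X^f$. For a fixed $\mpr\nmid P$, the condition $\mpr^2\mid L(q)$ defines one residue class modulo $\mpr^2$, so the proportion of $q\in\cQ$ satisfying it tends to $(\Nm\mpr)^{-2}$ as $X\to\infty$. This proportion is also $\ll_d(\Nm\mpr)^{-2}$, uniformly in $\mpr$. Indeed, distinct elements of a nonzero ideal $\mb\subset\mo_F$ are at distance at least $(\Nm\mb)^{1/f}$ in the maximum norm, so $\mb$ has at most $(3Z)^f/\Nm\mb$ nonzero elements of maximum norm at most $Z$. Now
\[(2n-1)\sum_{\mpr\nmid P}(\Nm\mpr)^{-2}<\frac{2nf}{z}\leq\frac{1}{2}.\]
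By dominated convergence, for large $X$ at least half of the $q\in\cQ$ satisfy
\begin{equation}\label{eqsqfree}
\mpr^2\nmid L(q)\qquad\text{for all $L$ and all $\mpr\nmid P$.}
\end{equation}

Second, we determine the Galois group. The critical values of $\phi$ are distinct, so the Galois group of $\phi(x)-t$ over $\ov\QQ(t)$ is $S_n$; see \cite[\S 4.4]{S}. For the moment, let $q=\sum_i t_i\omega_i$ with indeterminates $t_i$. The $f$ linear forms $\tau(q)$ are algebraically independent, hence $\prod_\tau(\phi(x)-\tau(q)^\epsilon)$ has Galois group $S_n^f$ over $\ov\QQ(t_1,\dotsc,t_f)$. Its Galois group over $\QQ(t_1,\dotsc,t_f)$ contains this group, and permutes the $f$ factors through the full group $S_f$, so it equals $S_n\wr S_f$. By Cohen's quantitative form of Hilbert's irreducibility theorem \cite[\S\S 3.3--3.4]{S}, all but $o(X^f)$ integral specializations with $t_i\ll_d X$ have the same Galois group. Thus for every large $X$ we can fix $q\in\cQ$ satisfying \eqref{eqsqfree} such that $[k:\QQ]=d$ and $G=S_n\wr S_f$. The only nontrivial block system of this group (if $f>1$) is the defining one, so $k$ is of type $\{1,f\}$.

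Third, we find primes dividing the relative discriminant $\mathfrak{d}$ of $k/F$; note that $|\Delta|\geq\Nm\mathfrak{d}$. The discriminant of $\phi(x)-q^\epsilon$ equals $\pm n^n\prod_i(\gamma_i-q^\epsilon)$, and it generates $\mathfrak{d}$ times the square of a fractional ideal. Let $\mpr\nmid P$ divide some $\gamma_iq-1$ in case (A), or some $q-\gamma_i$ in case (B). The numbers $n$, $q$ and $\gamma_i-\gamma_j$ for $j\neq i$ are units at $\mpr$. Hence $i$ is unique, and by \eqref{eqsqfree} the above discriminant has valuation $1$ at $\mpr$. Therefore $\mpr\mid\mathfrak{d}$. The product of these primes has norm $\gg_d X^{f(n-1)}=X^{d-f}$.

In case (B), this is the required lower bound for $|\Delta|$. Moreover, $\alpha$ is integral with $\|\alpha\|_\infty\ll_d X^{1/n}$, so the $d$ independent elements $\omega_i\alpha^j$ with $0\leq j<n$ provide the required upper bounds for the minima.

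In case (A), the conjugates of $\alpha$ are the zeros of the real polynomials $\phi(x)-1/\tau(q)$. For large $X$ they are real and bounded, so $k$ is totally real and $\|\alpha\|_\infty\ll_d 1$. The fractional ideal $\ma:=\mo_k+\alpha\mo_k$ satisfies
\begin{equation}\label{eqa}
\ma^n=q^{-1}\mo_k.
\end{equation}
Indeed, let $|\cdot|$ be a non-archimedean absolute value on $k$. If $|\alpha|>1$, then $|q|^{-1}=|\phi(\alpha)|=|\alpha|^n$. If $|\alpha|\leq 1$, then $|q|^{-1}=|\phi(\alpha)|\leq 1$, so $|q|=1$. By \eqref{eqsqfree} and \eqref{eqa}, every prime $\mpr\nmid P$ dividing $q$ is totally ramified in $k$, whence $\mpr^{n-1}\mid\mathfrak{d}$. These primes differ from the ones found before, and they contribute a further factor $\gg_d X^{d-f}$ to $\Nm\mathfrak{d}$. Thus $|\Delta|\gg_d X^{2d-2f}$.

Finally, we put $\mn_r:=\ma^{r-1}$. By \eqref{eqa}, we have $R=|\Nm_{F/\QQ}(q)|^{r-1}\asymp_d X^{f(r-1)}$. The ideal $\mn_r$ contains $\omega_i\alpha^j$ for $0\leq j<r$. It also contains $q\omega_i\alpha^j$ for $r\leq j<n$, because $q\ma^n=\mo_k\subset\mn_r$. These $d$ independent elements give the upper bounds for the minima in (A).
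\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlower}] We take the maximal orders of family (A), and the ideal $\mn:=\mn_r$ with $r:=\lfloor m/f\rfloor\geq 1$. As $k$ is totally real, there is a box $\cB$ with radii $B_\sigma\in[1,2]$ such that $B_\sigma/B_{\sigma'}$ is transcendental whenever $\sigma\neq\sigma'$. Passing from the unit cube to $\cB$ changes the minima by a factor of at most $2$. If two nonzero elements $x,x'\in k$ satisfy $\|x\|=\|x'\|$, then $|\sigma(x)|/B_\sigma=|\sigma'(x')|/B_{\sigma'}$ for some $\sigma,\sigma'\in\Sigma$. This forces $\sigma=\sigma'$, and then $x=\pm x'$. Hence the minima with respect to $\cB$ are distinct.

Let $t:=\max(\lambda_m,\lambda_{m+1}/2)$. Then $\lambda_m\leq t<\lambda_{m+1}$, so $\mn\cap t\cB$ has rank exactly $m$. Since $m+1>fr$, we have $t\asymp_d X$, and \eqref{eqmany} gives
\[|\mn\cap t\cB|\gg_d X^{fr}\asymp_d|\Delta|^{\frac{fr}{2d-2f}}.\qedhere\]
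\end{proof}

\begin{proof}[Proof of Corollary~\ref{coropt}] The optimal exponents are read off from Theorems~\ref{thmupper} and \ref{thmlower}. For the last sentence of the corollary, note that $S_d$ is $2$-homogeneous, and that $2$-homogeneity of $G$ implies primitivity of $k$. It remains to compare with \eqref{eqFHM}. For a divisor $f\leq m$ of $d$, the quotient $\frac{f\lfloor m/f\rfloor}{2d-2f}$ is at most $\frac{m}{2d-2m}$, with equality if and only if $f=m$. It is also at most $\frac{1}{2}$, with equality if and only if $m\geq d-f$. The largest proper divisor of $d$ is $d/p$, so the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsharp}] By Propositions~\ref{proporders} and \ref{propfields}, in both settings the families (A) and (B) exist for every $f\in\cD$. Throughout, $\cB$ is the unit cube.

Theorem~\ref{thmupper} is trivially sharp for $m=0$. For $1\leq m<d$, we choose $f\in\cD$ attaining the maximum in $\theta(m)$, and we take $\mn_r$ from (A) with $r:=\lfloor m/f\rfloor\geq 1$. For $t:=\lambda_{m+1}/2\asymp X$, the set $\mn_r\cap t\cB$ has rank at most $m$, and by \eqref{eqmany} it has $\gg X^{fr}\asymp|\Delta|^{\theta(m)}$ elements. The same ideal satisfies
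\[R\lambda_{m+1}^d\asymp X^{d-f+fr}\asymp|\Delta|^{\frac{1}{2}+\theta(m)},\]
while $\mn_n$ satisfies $R\lambda_1^d\asymp|\Delta|^{1/2}$. This settles Theorem~\ref{thmupper} and the upper bounds in \eqref{eqsingle}. For the lower bounds, we choose $f\in\cD$ attaining the maximum in $\theta(d-m)$, and we put $r:=\lceil m/f\rceil=n-\lfloor(d-m)/f\rfloor$. Then $\mn_r$ satisfies
\[R\lambda_m^d\asymp X^{f(r-1)}\asymp|\Delta|^{\frac{1}{2}-\theta(d-m)}.\]

Now we take the family (B) with $f:=\max\cD$, for which $R=1$ and $\lambda_i\asymp|\Delta|^{\lfloor(i-1)/f\rfloor/(d(n-1))}$. The sum of these exponents over $i\leq m$ equals $\frac{r(r-1)}{2n(n-1)}$ for $m=fr$, and it is linear in $m$ between consecutive multiples of $f$. Hence $\lambda_1\cdots\lambda_m\asymp|\Delta|^{\kappa_n(m/d)}$ for all $m$, so that \eqref{eqprod} and \eqref{eqprod2} are attained. Finally, the box $t\cB$ has $R=t^d$, and \eqref{eqmany} gives
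\[|\mo\cap t\cB|\gg\frac{t^{fr}}{\lambda_1\cdots\lambda_{fr}}\asymp(t^d)^{\frac{r}{n}}|\Delta|^{-\frac{r(r-1)}{2n(n-1)}}\]
for all $t>0$ and $r\in\{0,\dotsc,n\}$. This settles Corollary~\ref{corcount}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcyclic}] We regard $k$ as a subfield of $\RR$, and we identify $\Sigma$ with $G=\Gal(k/\QQ)$. Let $x_1,x_2\in\mn$ be independent vectors of norms $\lambda_1,\lambda_2$. The ratio $z:=x_2/x_1$ is irrational, so its $d$ conjugates are distinct.

We claim that some four conjugates of $z$ have an irrational cross-ratio. Otherwise, a M\"obius transformation that takes three of them to $0,1,\infty$ takes each $\sigma(z)$ to a point $w_\sigma\in\mathbb{P}^1(\QQ)$. A generator $\rho$ of $G$ fixes all the cross-ratios, so the permutation $w_\sigma\mapsto w_{\rho\sigma}$ preserves cross-ratios. It is then induced by an element of order $d$ in $\mathrm{PGL}_2(\QQ)$. This is impossible, as the finite orders in that group are $1,2,3,4,6$.

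Let us put $p_{\sigma,\tau}:=\sigma(x_1)\tau(x_2)-\tau(x_1)\sigma(x_2)=\sigma(x_1)\tau(x_1)(\tau(z)-\sigma(z))$. By the claim, there are distinct $\sigma_1,\dotsc,\sigma_4\in G$ such that
\[\xi:=p_{\sigma_1,\sigma_2}p_{\sigma_3,\sigma_4}\qquad\text{and}\qquad\xi':=p_{\sigma_1,\sigma_3}p_{\sigma_2,\sigma_4}\]
are linearly independent over $\QQ$. Let $\mr$ be the product of the ramified prime ideals of $\mo$. These are totally ramified, and only the one above $d$ can be wild, so $\Nm\mr\asymp_d|\Delta|^{1/(d-1)}$. We have $p_{\sigma,\tau}\in\mr\,\sigma(\mn)\tau(\mn)$, in accordance with \cite[Prop.~1]{FHM}. To check this at a prime $\mpr\mid\mr$, we may assume by symmetry that $\ord_\mpr z\geq 0$; then $\tau(z)\equiv\sigma(z)\pmod\mpr$, because $G$ is the inertia group of $\mpr$. It follows that $\xi$ and $\xi'$ lie in the ideal $\mn':=\mr^2\prod_{i=1}^4\sigma_i(\mn)$. They also lie in the box $\cB'$ with radii
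\[B'_\rho:=4(\lambda_1\lambda_2)^2\prod_{i=1}^4B_{\rho\sigma_i},\qquad\rho\in G.\]
So the second minimum of $\mn'$ with respect to $\cB'$ is at most $1$. Let $R'$ be the relative size of $\cB'$. The lower bound in \eqref{eqsingle}, with $m=2$ and $\cD=\{1\}$, gives
\[|\Delta|^{\frac{1}{2d-2}}\ll_d R'\asymp_d(\lambda_1\lambda_2)^{2d}R^4|\Delta|^{-\frac{2}{d-1}}.\]
As $\lambda_3>1$, we have $R\lambda_1\lambda_2\leq|\Delta|^{1/2}$ by \eqref{eqMink}, and therefore
\[|\Delta|^{\frac{1}{2d-2}}\ll_d\left(\lambda_1\lambda_2|\Delta|^{\frac{1}{d-1}}\right)^{2d-4}.\]
Combining this with the bound $|\mn\cap\cB|\leq 9/(\lambda_1\lambda_2)$ of Theorem~\ref{thmT}, we obtain the result.
\end{proof}

\section{Connections to the work of Bhargava et al.\ and Vemulapalli}\label{sectconn}

Bhargava et al.~\cite[Th.~1.6]{B} used products of short vectors to prove that $\nu_d\ll_d|\Delta|^{1/d}$. This is the case $m=d$ of \eqref{eqsingle} for $\mn=\mo$ and the unit cube, and the estimate \eqref{eqspread} is in the same spirit. For primitive fields, Bhargava and Lenstra proved the more general inequality
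\begin{equation}\label{eqBL}
\lambda_{i+j-1}(\ma\mb)\ll_d\lambda_i(\ma)\lambda_j(\mb),\qquad i+j-1\leq d,
\end{equation}
for the Euclidean minima of fractional ideals $\ma$ and $\mb$; their unpublished result is recorded in \cite[\S 1]{V}. Using the linear Kneser theorem, Vemulapalli~\cite{V} extended \eqref{eqBL} to arbitrary fields, under the condition that the addition of $i-1$ and $j-1$ produces no carry modulo the degree of any subfield. Proposition~\ref{propgap} is a dual form, for boxes, of the product principle used there, and the divisibility assertion in Proposition~\ref{propexc}(a) is a case of her condition on carries.

For primitive fields, the upper bound of Theorem~\ref{thmupper} is only a short step away from the analogue of \eqref{eqBL} for boxes. Indeed, taking $\ma=\mn$ and $\mb=\mo$, one gets
\[\prod_{i\leq m}\frac{\lambda_{m+1}}{\lambda_i}\ll_d\nu_2\cdots\nu_{m+1}\leq(\nu_2\cdots\nu_d)^{\frac{m}{d-1}}\leq|\Delta|^{\frac{m}{2d-2}}.\]
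In the presence of subfields \eqref{eqBL} can fail, and \eqref{eqD} takes its place. Vemulapalli also showed that, in general degree, the inequalities satisfied by the minima of an order need not be described by a single chain of divisors of $d$, contrary to a conjecture of Lenstra. Proposition~\ref{propexc}(b) is a weaker structural statement that holds in every degree, and it is enough to give the optimal exponents in Theorem~\ref{thmprod}.

Finally, orders with prescribed minima are constructed in much greater generality in \cite{V}, and Proposition~\ref{proporders} is an elementary instance of that idea. The ideals $\ma^{r-1}$ in Proposition~\ref{propfields} are modelled on the ideals classically attached to a binary form; see Wood~\cite{W}. The purpose of that proposition is to realize the extremal shapes by maximal orders with prescribed subfields, which is what the sharpness problem of \cite{FHM} requires.

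\end{document}
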